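\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\Lin}{\textsc{Lin}}
\newcommand{\Single}{\textsc{Single}}
\newcommand{\Menu}{\textsc{Menu}}
\newcommand{\Rand}{\textsc{Rand}}
\newcommand{\Wel}{\textsc{Wel}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Can One Contract (Approximately) Replace a Menu?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a principal who hires an agent with a hidden action and a private type. With $n$ costly actions and $T$ equally likely types, Guruganesh, Schneider and Wang~\cite{GSW21} showed that a linear contract earns a $1/O(n\log T)$ fraction of the first-best welfare. They asked how much a \emph{menu} of contracts can gain over the best single contract. To our knowledge, the best lower bound has been $\Omega(\max\{n,\log T\})$~\cite{GSWZ23}. We prove that the worst-case gain is $(1\pm o(1))\,n\ln T$. A gain of $\Omega(n\log T)$ already occurs with four outcomes and a menu of two contracts. For arbitrary type distributions the gain is $\Theta(nT)$.

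The same construction answers two further questions. First, the worst-case gain of randomized over deterministic menus is also $\Theta(n\log T)$ for the uniform distribution and $\Theta(nT)$ in general. Second, for the uniform distribution it is NP-hard to approximate the optimal contract, or the optimal deterministic menu, within a factor $c\,n\ln T$ for an absolute constant $c>0$. Thus, unless $\mathrm{P}=\mathrm{NP}$, no efficient algorithm for either problem improves on the guarantee of linear contracts by more than a constant factor.
\end{abstract}

\section{Introduction}

Work is often delegated under two kinds of uncertainty at once. A firm that hires a contractor does not observe how hard the contractor works. It also does not know how productive this particular contractor is. Pay can depend only on the outcome, so it has to motivate effort and sort the agents at the same time.

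The principal has several instruments of increasing complexity. She can pay a fixed share of her reward, which is a linear contract. She can attach an arbitrary payment to each outcome. She can post several such contracts and let the agent choose. Finally, she can let the agent choose among lotteries over contracts. Each step makes the arrangement harder to explain and to administer, so we would like to know what each step is worth.

Guruganesh, Schneider and Wang~\cite{GSW21} studied this question in the worst case. In their model the agent has one of $T$ equally likely types, and the type determines the outcome distribution of each action. They proved that linear contracts are within a factor $O(n\log T)$ of the first-best welfare, where $n$ is the number of actions. They also showed that this entire factor can be lost between linear and general contracts, and between deterministic menus and welfare. They left open the gap between a single contract and a menu, which measures the value of screening. Guruganesh, Schneider, Wang and Zhao~\cite{GSWZ23} partially resolved the question with a lower bound of $\Omega(\max\{n,\log T\})$. Castiglioni et al.~\cite{CCLXZ25} settled it for single-parameter types, where the gap is $\Theta(n)$.

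Pricing problems suggest that a short menu cannot gain much. A seller who posts two options can keep the better one and retain half of her revenue, because a buyer who is no longer served pays zero. In a contract the money flows toward the agent, and a contract written for one type may lose money on another. We show that these losses can cancel everything a single contract gains beyond the linear guarantee, while a menu of two contracts keeps a constant fraction of the welfare.

\subsection{Our Results and Techniques}

We write $\Lin$, $\Single$, $\Menu$ and $\Rand$ for the optimal profit from linear contracts, single contracts, deterministic menus and randomized menus. We write $\Wel$ for the first-best welfare. Then
\[
\Lin\le\Single\le\Menu\le\Rand\le\Wel .
\]

Our first main result, Theorem~\ref{thm:menu}, compares menus of different sizes. It implies that under the uniform prior the worst-case ratio $\Menu/\Single$ is $(1\pm o(1))\,n\ln T$, which answers the question of~\cite{GSW21} including the leading constant. It also implies that menus with up to $T^{1-\varepsilon}$ contracts have the same worst-case guarantee as linear contracts, up to a factor depending on $\varepsilon$ (Corollary~\ref{cor:menu}). The matching upper bound is Theorem~\ref{thm:upper}, which restates the bound of~\cite{GSW21} with an explicit constant and for every prior.

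Our second main result, Theorem~\ref{thm:rand}, shows that $\Rand/\Menu$ can be $\Omega(n\log T)$ under the uniform prior and $\Omega(nT)$ in general, again with four outcomes. The previous lower bound was $\Omega(T)$~\cite{GSWZ23}; under the uniform prior, a gap of that size requires $\Omega(T/\log T)$ actions. Theorem~\ref{thm:outer} treats the first and last inequalities of the chain. Altogether, \emph{each of the four inequalities can lose, up to a constant, the largest factor that can be lost along the whole chain}.

Our third main result, Theorem~\ref{thm:hard}, shows that $\Single$ and $\Menu$ are NP-hard to approximate within $\Omega(n\log T)$ under the uniform prior, which is tight. For arbitrary priors the factor is $\Omega(nT^{1-\varepsilon})$. Both problems were known to be APX-hard~\cite{GSW21}. For arbitrary priors, Castiglioni, Marchesi and Gatti had ruled out a factor $T^{1-\varepsilon}$ for single contracts~\cite{CMG21} and every constant factor for deterministic menus~\cite{CMG22}.

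Our construction resembles one in the work of Bergemann, Cai, Velegkas and Zhao~\cite{BCVZ22} on selling information. There the buyer's outside option is an upper envelope with one linear piece per action. They place the pieces on widely separated scales and draw the type from an equal-revenue distribution. A single price then collects the surplus of about one piece, while a menu collects a constant fraction of the surplus of all pieces. We build such an envelope from the actions of a group of agent types, which we call a \emph{team}. Like them, we bound the optimum using only a few incentive constraints. We borrow one step of their analysis: we pass through an approximately incentive compatible menu that we then repair. Within contract theory, the separation of scales across actions goes back to D\"utting, Roughgarden and Talgam-Cohen~\cite{DRT19}, and its combination with an equal-revenue distribution of types to~\cite{GSW21}.

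Two more ingredients make the envelope useful against general contracts. The first is an outcome whose probability is proportional to the \emph{cost} of the action, which we call a certificate. Lemma~\ref{lem:team} shows that the profit from a team is at most a small constant plus a term linear in the payment for its certificates. This holds even for randomized menus. The second is a \emph{free rider}, a type who produces certificates without working. His rent is also linear in those payments, so it can be tuned to cancel the linear term exactly. Under one contract he collects the sum of the payments for all certificates. Under a menu he has to choose among them.

\subsection{Additional Related Work}

The hidden-action model is classical~\cite{Hol79}, and Myerson~\cite{Mye82} combined it with private information. The survey~\cite{DFT24} covers its algorithmic study. Alon, D\"utting and Talgam-Cohen~\cite{ADT21} introduced the single-parameter model, in which the type scales the cost of effort. Alon et al.~\cite{ADLT23} gave distributional conditions under which linear contracts are nearly optimal in that model. Randomized menus were introduced in~\cite{CMG22}, where a nearly optimal one is computed in polynomial time. Theorem~\ref{thm:rand} shows that rounding such a menu to a deterministic one can lose the full factor $n\log T$.

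Our bounds are multiplicative. In our instances the welfare is a very small fraction of the largest reward, so they do not conflict with additive approximation schemes such as the one in~\cite{CMG22}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model and Notation.} The agent (he) has a null action $0$ with cost $c_0=0$ and actions $1,\dots,n$ with costs $c_i\ge0$. His type $t\in\{1,\dots,T\}$ is private and has probability $p_t>0$. If type $t$ takes action $i$, an outcome is drawn from a distribution $F_{t,i}$ on a finite set. The principal (she) receives reward $r_o\ge0$ from outcome $o$. The expected reward is $R_{t,i}=F_{t,i}\cdot r$, and the \emph{welfare} of the action is $R_{t,i}-c_i$.

\paragraph{Contracts and Menus.} A \emph{contract} is a vector $y\ge0$ of payments, one for each outcome. It gives the agent utility $F_{t,i}\cdot y-c_i$ and the principal profit $F_{t,i}\cdot(r-y)$. Profit therefore equals welfare minus utility. The contract is \emph{linear} if $y=\alpha r$ for some $\alpha\in[0,1]$.

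A \emph{menu} is a finite set of \emph{options}, each a finitely supported lottery over contracts. It is \emph{deterministic} if each option is a single contract. The agent picks an option, sees the contract drawn, and picks an action. A \emph{response} consists of an option and an action for each contract in its support. Each type plays a response that maximizes his expected utility, with ties broken in favor of the principal. The null action guarantees him nonnegative utility.

\paragraph{Benchmarks.} $\Rand$ is the supremum of the expected profit over all menus, and $\Menu$ is the supremum over deterministic menus. $\Menu_k$ is the supremum over deterministic menus with at most $k$ contracts, so $\Single=\Menu_1$. $\Lin$ is the supremum over single linear contracts, and $\Wel=\sum_tp_t\max_i(R_{t,i}-c_i)$. In our constructions the types have positive \emph{masses} that need not sum to one. Normalizing the masses divides all benchmarks by the same number.

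\paragraph{Profiles.} A \emph{profile} is a vector $q=(q_1,\dots,q_K)$ of positive numbers with sum one. We put
\[
Q_j=q_1+\dots+q_j,\qquad w_j=1/Q_j,\qquad H(q)=\sum_{j=1}^Kq_jw_j .
\]
Thus $w_1>\dots>w_K=1$ and $1\le H(q)\le K$. The uniform profile has $H(q)=\sum_{j\le K}1/j\ge\ln K$. The \emph{geometric} profile $q_j=2^{j-1}/(2^K-1)$ has $H(q)\ge K/2$.

\paragraph{Reduced Instances.} It is convenient to describe actions without probabilities. In a \emph{reduced instance} with $d$ \emph{certificates}, action $i$ of type $t$ yields a reward $R_{t,i}\ge0$ and a vector $z_{t,i}\in\R^d_{\ge0}$. A contract is a triple $x=(\phi,\alpha,\beta)\in\R_{\ge0}\times\R_{\ge0}\times\R^d_{\ge0}$, and it pays
\[
\phi+\alpha R_{t,i}+\beta\cdot z_{t,i}.
\]
Linear contracts are those with $\phi=0$, $\beta=0$ and $\alpha\le1$. Menus and benchmarks are defined as before, and $e_s$ denotes the unit vector of certificate $s$.

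The next lemma repairs approximate incentives. It is the counterpart of the discounting step in~\cite{BCVZ22}, which is adapted there from~\cite{CV21}. For single contracts the argument appears in~\cite{DRT21}.

\begin{lemma}\label{lem:nudge}
Fix a menu in a reduced instance and $\eta\in(0,1)$. Suppose that a type has a response with profit $\pi$ whose utility is within $\zeta$ of his best utility. Replace every contract $x$ by $(1-\eta)x+\eta\,(0,1,0)$. Then every best response of this type to the new menu has profit at least $(1-\eta)(\pi-\zeta/\eta)$.
\end{lemma}

With $\zeta=0$, the lemma shows that our lower bounds do not depend on how ties are broken. We also use it to show that reduced instances are as good as ordinary ones. Both proofs are in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:realize}
Given a reduced instance with $d$ certificates and $\delta\in(0,1]$, one can construct in polynomial time an ordinary instance with $d+2$ outcomes and the same types, masses, costs and expected rewards, with the following property. For each of the benchmarks $\Menu_k$, $\Menu$ and $\Rand$, its value $V$ in the ordinary instance and its value $V'$ in the reduced instance satisfy
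\[
V'\le V\le(1+\delta)V'+\delta .
\]
The benchmarks $\Lin$ and $\Wel$ are unchanged.
\end{lemma}

\section{Deterministic Menus: A Lower Bound for Single Contracts}\label{sec:lower}

We show here that a longer menu can beat every shorter one by almost $nH(q)$. The proofs for this section are in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:menu}
Let $n\ge1$, $1\le k<G$ and $\delta>0$, and let $q$ be a profile with $K$ entries. For every $T\ge GK+1$ there is an instance with $n$ costly actions, $T$ types and $G+2$ outcomes in which $\Menu_G>0$ and
\[
\Menu_G\ \ge\ (1-\delta)\Bigl(1-\frac kG\Bigr)\,nH(q)\cdot\Menu_k .
\]
If $q$ is uniform, so is the prior.
\end{theorem}

We first describe the building block that all our constructions share. Fix a profile $q$ and $\delta\in(0,1]$, and write $H=H(q)$. Choose an integer $B\ge2(n+1)Hw_1/\delta$ and set
\begin{equation}\label{eq:scale}
c_i=B^i\quad(1\le i\le n),\qquad\theta=2w_1/B,\qquad\text{so that}\quad(n+1)H\theta\le\delta .
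\end{equation}

\paragraph{Construction of a team:} A \emph{team} consists of $K$ types, its members, and member $j$ has mass $q_j$. The members share one or more disjoint \emph{ladders}, all of the same length $L$. A ladder is a block of $L$ consecutive costly actions, called rungs $1,\dots,L$, together with a vector $v\in\R^d_{\ge0}$. Rung $0$ of every ladder is the null action. Let $C_\ell$ be the cost of rung $\ell$. For member $j$, this rung yields the following.
\begin{center}
\begin{tabular}{c|c|c|c}
cost & reward & certificates & welfare\\ \hline
$C_\ell$ & $C_\ell+\ell w_j$ & $C_\ell\,v$ & $\ell w_j$
\end{tabular}
\end{center}
Costly actions outside the ladders yield nothing, so no member takes them. The first-best welfare of a team is $LH$.

Given a contract $x=(\phi,\alpha,\beta)$ and a ladder, we call $s=\beta\cdot v$ the \emph{refund rate} and $\gamma=1-\alpha-s$ the \emph{shortfall}. The utility of member $j$ on rung $\ell$ is
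\begin{equation}\label{eq:utility}
\phi+\alpha\,\ell w_j-\gamma\,C_\ell .
\end{equation}
As a function of $w_j$, his best utility is an upper envelope with one line per rung. Since the costs are widely separated, a contract that makes one rung acceptable makes all cheaper actions almost free.

\begin{observation}\label{obs:free}
Suppose that a member's best action under a contract is a costly action $i$, and let $\gamma$ be the shortfall on its ladder. Then $\gamma\le\theta$, and $\gamma c_{i'}\le\theta$ for every $i'<i$.
\end{observation}

A contract with $\phi=\alpha=0$ and refund rate $1$ leaves every member with zero utility on every rung of that ladder, and so extracts the whole welfare $LH$. The next lemma says that the profit can grow at most linearly in the refund rate. We define the refund rate of a response as the expected refund rate on the ladder that is used, counting zero whenever the null action is taken.

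\begin{lemma}\label{lem:team}
Fix any menu, possibly randomized. Let $\sigma$ be the largest refund rate among the responses of the members of a team. Then the total profit from the team is at most $1+\delta+LH\sigma$.
\end{lemma}

The proof keeps only $K$ incentive constraints. Each member may copy the response of the next one. In addition, the last member may take the option of the first member and work one rung lower. This single double deviation is what removes the factor $L$ from the constant term.

\paragraph{Construction of a free rider:} A \emph{free rider with appetite} $u\in\R^d_{\ge0}$ is a type of mass $q_1=1/w_1$. His null action yields no reward and the certificate vector $w_1u$. His other actions yield nothing. He creates no welfare, so
\begin{equation}\label{eq:rider}
\text{the principal's loss on him is at least }\E[\beta\cdot u]\text{ for every option of the menu.}
\end{equation}
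If all contracts have $\phi=0$, the loss equals the largest of these expectations. Free riders with appetite zero can be added to reach any larger number of types.

\paragraph{Construction of the instance:} We use $G$ certificates and $G$ teams. Team $g$ has one ladder, of length $n$ and with vector $e_g$. One free rider has appetite $knH\cdot(1,\dots,1)$.

The menu with one contract for each certificate extracts the welfare of all $G$ teams and gives the free rider the welfare of only $k$ teams. A menu with $k$ contracts must group the certificates, and the free rider picks the contract that pays most for them in total. This costs the principal everything that the certificates gain for her.

Together with Theorem~\ref{thm:upper} below, the construction determines the following worst-case ratios.

\begin{corollary}\label{cor:menu}
Let $n\ge1$.
\begin{enumerate}
\item Under the uniform prior, the worst-case ratio $\Menu/\Single$ is $(1\pm o(1))\,n\ln T$ as $T\to\infty$, uniformly in $n$.
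\item For every $T\ge3$ and with four outcomes, the worst-case ratio $\Menu_2/\Single$ is $\Theta(n\log T)$ under the uniform prior and $\Theta(nT)$ over all priors.
\item Fix $\varepsilon>0$. For large $T$ and $1\le k\le T^{1-\varepsilon}$, the worst-case ratio $\Menu/\Menu_k$ under the uniform prior is $\Theta_\varepsilon(n\log T)$.
\end{enumerate}
\end{corollary}

\section{An Upper Bound for Linear Contracts}\label{sec:upper}

For a prior $p$, let $h(p)$ be the maximum of $H(q)$ over all orderings $q$ of its entries. Then $h(p)\le1+\ln T$ for the uniform prior, and $h(p)\le T$ always. The $O(n\log T)$ form of the next theorem is due to~\cite{GSW21}. We include a proof in Appendix~\ref{app:upper} because Corollary~\ref{cor:menu} needs the constant.

\begin{theorem}\label{thm:upper}
Every instance satisfies $\Wel\le(n\,h(p)+1)\cdot\Lin$.
\end{theorem}

The proof splits the welfare into one part per action and shows that a linear contract earns a $1/h(p)$ fraction of any chosen part. A single team shows that, for every prior, almost this whole factor can be lost at either end of the chain of benchmarks.

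\begin{theorem}\label{thm:outer}
For every $n\ge1$, every prior $p$ and every $\delta>0$, there is an instance with three outcomes in which $\Single\ge(1-\delta)\,n\,h(p)\cdot\Lin$. There is also an instance with two outcomes in which $\Wel\ge(1-\delta)\,n\,h(p)\cdot\Rand$. In both, the left-hand side is positive.
\end{theorem}

For the uniform prior, the first statement is known up to a constant, and so is the second with $\Menu$ in place of $\Rand$~\cite{GSW21}.

\section{Randomized Menus and Efficient Algorithms}\label{sec:more}

We now combine teams in two other ways. Throughout this section $n\ge2$ and $L=\lfloor n/2\rfloor$. We call actions $1,\dots,L$ the \emph{lower block} and actions $L+1,\dots,2L$ the \emph{upper block}. The proofs are in Appendix~\ref{app:more}.

\subsection{A Lower Bound for Deterministic Menus}

\begin{theorem}\label{thm:rand}
Let $n\ge2$ and $\delta>0$, and let $q$ be a profile with $K$ entries. For every $T\ge2K+1$ there is an instance with $n$ costly actions, $T$ types and four outcomes in which $\Rand>0$ and
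\[
\Rand\ \ge\ \frac{1-\delta}{2}\,\lfloor n/2\rfloor\,H(q)\cdot\Menu .
\]
If $q$ is uniform, so is the prior. Hence, for $T\ge3$, the worst-case ratio $\Rand/\Menu$ is $\Theta(n\log T)$ under the uniform prior and $\Theta(nT)$ over all priors.
\end{theorem}

\paragraph{Construction of the instance:} There are two certificates and two teams. The \emph{upper team} has one ladder, on the upper block, with vector $e_1$. The \emph{lower team} has one ladder, on the lower block, with vector $e_1+e_2$. One free rider has appetite $LH\cdot(2,1)$.

The principal would like to serve the lower team fully through certificate $2$, and the upper team at half scale through certificate $1$. The free rider then gains nothing extra from the second offer. A lottery achieves this by employing the upper team with probability $1/2$. A deterministic contract can lower the refund rate only by raising the share $\alpha$ of the reward. By Observation~\ref{obs:free}, the lower team can take that contract and collect the same share of its own welfare.

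\subsection{Hardness of Approximation}

The best linear contract can be found in polynomial time, since only $\alpha=0$ and the at most $nT$ points where some type changes his action need to be checked. The next theorem shows that, under the uniform prior, its guarantee cannot be improved by more than a constant factor.

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that the following holds for every $n\ge2$. Given an instance with $n$ costly actions and a uniform prior, and a number $\Pi>0$, it is NP-hard to distinguish between
\[
\Single\ge\Pi\qquad\text{and}\qquad\Menu<\frac{\Pi}{c\,n\ln T}.
\]
For arbitrary priors and any fixed $\varepsilon\in(0,1)$, the same holds with $T^{1-\varepsilon}$ in place of $\ln T$. The reduction runs in time polynomial in $n$, so $n$ may also grow polynomially.
\end{theorem}

We reduce from the following gap version of vertex cover~\cite{AK00,CC06}. There is a rational $\kappa>0$ such that, given a $3$-regular graph $(V,E)$ and a number $\tau$, it is NP-hard to distinguish whether the minimum vertex cover has size at most $\tau$ or at least $\tau+\kappa|E|$. Put $\rho=|E|-\tau-\kappa|E|$. We may assume $\rho\ge0$, since otherwise the second case is impossible.

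\paragraph{Construction of the instance:} The certificates are the vertices and one extra symbol $*$. In addition to~\eqref{eq:scale} we require $B\ge|E|LHw_1$. The types are as follows.
\begin{itemize}
\item Each edge $\{u,v\}$ has a team with two ladders. One is on the lower block with vector $(e_*+e_u)/2$. The other is on the upper block with vector $(e_*+e_v)/2$.
\item Each vertex $v$ has a free rider with appetite $LH\,e_v$. One more free rider has appetite $\rho LH\,e_*$.
\item Each certificate $a\in V\cup\{*\}$ has a \emph{guard} of mass $q_1$. His action $1$ yields reward $c_1$ and certificate vector $c_1e_a$. His other actions yield nothing.
\end{itemize}
The guards make it very expensive to set $\beta_a>1-\alpha$. To employ the team of an edge, the principal must therefore pay both for $*$ and for one endpoint. The payment for $*$ acts as a fixed cost, which only a small vertex cover can recoup.

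\section{Conclusion}

We determined how much a principal can gain from screening when actions are hidden. In the worst case, a menu beats a single contract by essentially the same factor by which the first-best welfare beats a linear contract. Up to constants, the same is true of every other step from linear contracts to the first best. Under the uniform prior this factor is also the threshold for efficient approximation by deterministic menus.

Some questions remain. Our bounds for randomized menus and for approximation do not have sharp constants. For arbitrary priors, the approximability lies between $nT^{1-\varepsilon}$ and $nT$, and our reduction uses a growing number of outcomes. Finally, we do not know whether the separations in Theorems~\ref{thm:menu} and~\ref{thm:rand} hold with three outcomes.

\appendix

\section{Missing Details from Section~\ref{sec:prelim}}\label{app:prelim}

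\begin{proof}[Proof of Lemma~\ref{lem:nudge}]
The replacement raises each payment by $\eta$ times the principal's profit. So a response with utility $U'$ and profit $\pi'$ in the old menu has utility $U'+\eta\pi'$ and profit $(1-\eta)\pi'$ in the new one. Let $U$ be the old utility of the given response, and let $(U',\pi')$ belong to a best response to the new menu. Then
\[
U'+\eta\pi'\ \ge\ U+\eta\pi\ \ge\ U'-\zeta+\eta\pi ,
\]
so $\pi'\ge\pi-\zeta/\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Let $S$ be the total mass, and put
\[
\eta=\frac{\delta}{2\max\{1,S\}},\qquad Z=\max\Bigl\{1,\ \max_{t,i}\bigl(R_{t,i}+\|z_{t,i}\|_1\bigr)\Bigr\},\qquad M=\frac{4Z^2}{\eta^2}.
\]
The outcomes are a \emph{success} with reward $M$, one outcome for each certificate, and a \emph{blank}. All outcomes other than success have reward zero. Action $i$ of type $t$ gives success with probability $R_{t,i}/M$, certificate $a$ with probability $(z_{t,i})_a/M$, and blank otherwise. The probability of blank is at least $1-Z/M\ge1/2$. The expected rewards are as required, so $\Lin$ and $\Wel$ do not change.

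A reduced contract $(\phi,\alpha,\beta)$ has the same expected payments as the ordinary contract that pays $\phi$ on blank, $\phi+M\alpha$ on success and $\phi+M\beta_a$ on certificate $a$. Hence $V'\le V$.

Conversely, take an ordinary menu with profit $\Pi\ge0$. Replace each contract $y$ by the reduced contract with
\[
\phi=y_{\rm blank},\qquad\alpha=y_{\rm success}/M,\qquad\beta_a=y_a/M .
\]
For every type and action, this raises the expected payment by an amount in $[0,\phi Z/M]$.

We next bound $\phi$. In the ordinary menu, every type can obtain utility at least $\E[\phi]/2$ from any given option by taking the null action. The total utility of all types is at most $SZ-\Pi\le SZ$. Thus $\E[\phi]\le2Z$ for every option.

It follows that the expected payment of every response rises by an amount in $[0,\zeta]$, where $\zeta=2Z^2/M=\eta^2/2$. Each original best response is therefore within $\zeta$ of optimal in the reduced menu, and its profit falls by at most $\zeta$. Lemma~\ref{lem:nudge} now gives a reduced menu with profit at least
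\[
(1-\eta)\bigl(\Pi-S\zeta-S\zeta/\eta\bigr)\ \ge\ (1-\eta)(\Pi-S\eta).
\]
This menu has no more options than the original one, and it is deterministic if the original one is. Hence $V\le V'/(1-\eta)+S\eta\le(1+\delta)V'+\delta$.
\end{proof}

\section{Missing Details from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Observation~\ref{obs:free}]
There is nothing to prove if $\gamma\le0$. Otherwise $\alpha<1$. The rung below action $i$ has cost at most $c_i/2$, and the member does not prefer it. By~\eqref{eq:utility}, this gives $\gamma c_i/2\le\alpha w_j\le w_1$. Both claims follow, because $c_i\ge B$ and $c_{i'}\le c_i/B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:team}]
Let $U_j$ be the utility of member $j$. Under his response, the contract, the rung $\ell$ and the refund rate $s$ are random, and we set $s=0$ when $\ell=0$. Put $I_j=\E[\ell]$ and $A_j=\E[\alpha\ell]$. Whenever $\ell\ge1$, Observation~\ref{obs:free} gives $\alpha\ge1-s-\theta$. Therefore
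\begin{equation}\label{eq:A}
I_j-A_j\le L(\sigma+\theta).
\end{equation}

For $j\ge2$, member $j-1$ can copy the response of member $j$. By~\eqref{eq:utility},
\[
U_{j-1}-U_j\ge(w_{j-1}-w_j)A_j .
\]
We sum these constraints by parts, as in~\cite{Mye81}. Since $Q_{j-1}(w_{j-1}-w_j)=q_jw_j$, we obtain
\begin{equation}\label{eq:parts}
\sum_{j=1}^Kq_jU_j=U_K+\sum_{j=2}^KQ_{j-1}(U_{j-1}-U_j)\ \ge\ U_K+\sum_{j=2}^Kq_jw_jA_j .
\end{equation}

Next, member $K$, who has $w_K=1$, can pick the option of member $1$. Whenever member $1$ would take rung $\ell\ge1$, he takes rung $\ell-1$ of the same ladder. By~\eqref{eq:utility} and Observation~\ref{obs:free}, his utility in that event is at least
\[
\alpha(\ell-1)-\theta\ \ge\ \ell-1-L(s+\theta)-\theta .
\]
When member $1$ would take the null action, member $K$ does so too. His utility is then nonnegative, so the last lower bound still applies. Taking expectations gives
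\begin{equation}\label{eq:double}
U_K\ge I_1-1-L(\sigma+\theta)-\theta .
\end{equation}

The profit from the team is $\sum_jq_j(w_jI_j-U_j)$, and $q_1w_1=1$. By~\eqref{eq:parts}, and then by~\eqref{eq:A} and~\eqref{eq:double}, the profit is at most
\[
(I_1-U_K)+\sum_{j=2}^Kq_jw_j(I_j-A_j)\ \le\ 1+\theta+LH(\sigma+\theta).
\]
By~\eqref{eq:scale}, this is at most $1+\delta+LH\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menu}]
Take the reduced instance of Section~\ref{sec:lower}, padded to $T$ types by free riders with appetite zero. If $q$ is uniform, all types have mass $1/K$.

Consider the menu of the $G$ contracts $(0,0,e_g)$. By~\eqref{eq:utility}, no team member can obtain positive utility. A member of team $g$ obtains zero on rung $n$ under $(0,0,e_g)$, and this response gives the principal his entire first-best welfare. The free rider costs $knH$. Thus $\Menu_G\ge(G-k)nH$.

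Now let $X$ be a deterministic menu with at most $k$ contracts, and let $b=\max_{x\in X}\|\beta(x)\|_1$. The number $\sigma_g$ of Lemma~\ref{lem:team} for team $g$ is at most $\sum_{x\in X}\beta_g(x)$. Hence $\sum_g\sigma_g\le kb$, and the teams together yield at most $G(1+\delta)+knHb$. By~\eqref{eq:rider}, the free rider costs at least $knHb$. The padding types yield at most zero. So $\Menu_k\le G(1+\delta)$.

In the ordinary instance given by Lemma~\ref{lem:realize}, we have $\Menu_G\ge(G-k)nH$ and $\Menu_k\le G(1+\delta)^3$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:menu}]
All upper bounds follow from Theorem~\ref{thm:upper}. For the lower bounds we apply Theorem~\ref{thm:menu} with $K=\lfloor(T-1)/G\rfloor$.
\begin{enumerate}
\item Take $k=1$, $G=\lceil\ln T\rceil$ and the uniform profile. Then $H(q)\ge\ln K=(1-o(1))\ln T$.
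\item Take $k=1$ and $G=2$, with the uniform or the geometric profile.
\item Take $G=2k$ and the uniform profile. Then $H(q)\ge\varepsilon\ln T-O(1)$.\qedhere
\end{enumerate}
\end{proof}

\section{Missing Details from Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a type $t$, and let the share $\alpha$ of a linear contract increase through $[0,1)$. Among his best actions he takes one with the highest reward; we break any remaining tie by index. He starts with an action of cost zero. He then switches finitely many times, each time to an action with strictly higher reward and cost. His last action maximizes welfare, by continuity at $\alpha=1$.

The expected welfare of the starting actions equals the profit at $\alpha=0$, so it is at most $\Lin$.

Suppose that type $t$ switches from action $i'$ to action $i$ at $\alpha_{t,i}\in(0,1)$, and put $\lambda_{t,i}=(1-\alpha_{t,i})/\alpha_{t,i}$. He is indifferent at that point, so the switch raises welfare by
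\[
(c_i-c_{i'})\lambda_{t,i}\ \le\ c_i\lambda_{t,i}.
\]
Fix $i\ge1$, and list the types that ever switch to $i$ as $t_1,t_2,\dots$, in increasing order of $\alpha_{t,i}$. Under the share $\alpha=\alpha_{t_j,i}$, each of $t_1,\dots,t_j$ takes an action of cost at least $c_i$. His utility is nonnegative, so its expected reward is at least $c_i/\alpha$, and the profit from him is at least $c_i\lambda_{t_j,i}$. All other types yield nonnegative profit. Hence
\[
c_i\lambda_{t_j,i}\,(p_{t_1}+\dots+p_{t_j})\le\Lin .
\]
The switches to $i$ therefore contribute at most
\[
\Lin\cdot\sum_j\frac{p_{t_j}}{p_{t_1}+\dots+p_{t_j}}\ \le\ h(p)\cdot\Lin
\]
to the expected welfare. Summing over $i=1,\dots,n$ and adding the starting actions proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $q$ be an ordering of $p$ with $H(q)=h(p)$. Take a single team with one ladder of length $n$, so that $\Wel=nH$.

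With one certificate and $v=e_1$, the contract $(0,0,e_1)$ earns $nH$. Linear contracts have refund rate zero, so they earn at most $1+\delta$ by Lemma~\ref{lem:team}.

With no certificates, every refund rate is zero, and Lemma~\ref{lem:team} gives $\Rand\le1+\delta$.

In both cases we apply Lemma~\ref{lem:realize} and take $\delta$ small.
\end{proof}

\section{Missing Details from Section~\ref{sec:more}}\label{app:more}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
We pad the instance to $T$ types as before. Consider the menu with two options. The first is $(0,0,e_1)$ with probability $1/2$ and the zero contract otherwise. The second is the contract $(0,0,e_2)$. No team member can obtain positive utility. With ties broken in favor of the principal, the upper team yields $LH/2$ through the first option, and the lower team yields $LH$ through the second. The free rider costs $LH$ under either option. Thus $\Rand\ge LH/2$.

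Now fix a deterministic menu. We distinguish two cases.

\emph{Case 1: no member of the upper team takes a costly action.} That team yields at most zero. By Lemma~\ref{lem:team}, the lower team yields at most $1+\delta+LH(\beta_1+\beta_2)$ for some contract of the menu. By~\eqref{eq:rider}, the free rider costs at least $LH(2\beta_1+\beta_2)$ for the same contract. The total profit is at most $1+\delta$.

\emph{Case 2: some member of the upper team takes a costly action.} Among the contracts under which this happens, let $x=(\phi,\alpha,\beta)$ maximize $\beta_1$. By Lemma~\ref{lem:team}, the upper team yields at most $1+\delta+LH\beta_1$.

Put $\gamma=1-\alpha-\beta_1$. The action taken under $x$ lies in the upper block, so Observation~\ref{obs:free} gives $\gamma\le\theta$ and $\gamma c_L\le\theta$. Member $j$ of the lower team can choose $x$ and his top rung, where his shortfall is $\gamma-\beta_2\le\gamma$. By~\eqref{eq:utility}, his utility is at least
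\[
\alpha Lw_j-\gamma c_L\ \ge\ (1-\beta_1-\theta)Lw_j-\theta .
\]
His welfare is at most $Lw_j$. The lower team therefore yields at most $(\beta_1+\theta)LH+\theta\le LH\beta_1+\delta$. The free rider costs at least $2LH\beta_1$. The total profit is at most $1+2\delta$.

So $\Menu\le1+2\delta$ in the reduced instance. We apply Lemma~\ref{lem:realize} and take $\delta$ small. For the last sentence of the theorem, take $K=\lfloor(T-1)/2\rfloor$ with the uniform or the geometric profile, and use Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We take $\delta=1/4$ and analyze the reduced instance first.

\emph{A small cover gives a profitable contract.} Let $W$ be a vertex cover with $|W|\le\tau$. Consider the contract with $\phi=\alpha=0$ in which $\beta$ is the indicator vector of $W\cup\{*\}$. Every ladder has refund rate at most $1$, and every team has a ladder with refund rate exactly $1$. So every team yields $LH$. The guards yield zero, and the free riders cost $LH(|W|+\rho)$. Hence
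\[
\Single\ \ge\ LH\,(|E|-\tau-\rho)\ =\ \kappa|E|LH .
\]

\emph{Without a small cover, every deterministic menu earns little.} Suppose that every vertex cover has size at least $\tau+\kappa|E|$. Fix a deterministic menu $X$, and put
\[
b_a=\max_{x\in X}\beta_a(x),\qquad
\xi=\max\Bigl\{0,\ \max_{x\in X,\;a\in V\cup\{*\}}\bigl(\alpha(x)+\beta_a(x)-1\bigr)\Bigr\}.
\]
A guard creates no positive welfare. By taking action $1$, the guard of $a$ obtains at least $c_1(\alpha+\beta_a-1)$. The guards together therefore cost at least $q_1B\xi\ge|E|LH\xi$. By~\eqref{eq:rider}, the free riders cost at least $LH(\sum_{v\in V}b_v+\rho b_*)$.

Suppose that a member of the team of $\{u,v\}$ takes a costly action on the ladder of $u$, under a contract with refund rate $s=(\beta_*+\beta_u)/2$. By Observation~\ref{obs:free}, $1-\alpha\le s+\theta$. So both $\beta_*$ and $\beta_u$ are at most $s+\theta+\xi$. Their average is $s$, so both are at least $s-\theta-\xi$. It follows that $s\le\min\{b_*,b_u\}+\theta+\xi$. The same argument applies to the ladder of $v$. By Lemma~\ref{lem:team} and~\eqref{eq:scale}, this team yields at most
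\[
1+2\delta+LH\bigl(\min\{b_*,\max\{b_u,b_v\}\}+\xi\bigr).
\]
When we sum over all types, the cost of the guards cancels the terms in $\xi$. The total profit is at most $(1+2\delta)|E|+LH\cdot D$, where
\[
D=\sum_{\{u,v\}\in E}\min\{b_*,\max\{b_u,b_v\}\}-\sum_{v\in V}b_v-\rho b_* .
\]

We claim that $D\le0$. For $W\subseteq V$, let $\mathrm{cov}(W)$ be the number of edges with an endpoint in $W$. Adding one endpoint of each remaining edge turns $W$ into a vertex cover, so $|W|+|E|-\mathrm{cov}(W)\ge\tau+\kappa|E|$. Equivalently, $\mathrm{cov}(W)-|W|\le\rho$. With $W_y=\{v\in V:b_v>y\}$, we get
\[
D\ \le\ \int_0^{b_*}\bigl(\mathrm{cov}(W_y)-|W_y|-\rho\bigr)\,dy\ \le\ 0 .
\]
Thus $\Menu\le(1+2\delta)|E|$ in the reduced instance.

\emph{The size of the gap.} After applying Lemma~\ref{lem:realize}, we have $\Single\ge\Pi:=\kappa|E|LH$ in the first case. In the second case,
\[
\Menu\le(1+\delta)(1+2\delta)|E|+\delta<3|E| .
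\]
Since $L\ge n/3$, the ratio between the two exceeds $\kappa nH/9$. Let $N=|E|+2|V|+2$, so that the number of types is $T=|E|K+2|V|+2\le NK$.
\begin{itemize}
\item For the uniform prior, take the uniform profile with $K=N$. All types have mass $1/K$, and $H\ge\ln K\ge\frac12\ln T$.
\item For arbitrary priors, take the geometric profile with $K=N^{\lceil1/\varepsilon\rceil}$. Then $T\le K^{1+\varepsilon}$, and $H\ge K/2\ge\frac12T^{1-\varepsilon}$.
\end{itemize}
In both cases all numbers in the instance are rationals whose bit length is polynomial in $n$ and $N$. After normalizing the masses and $\Pi$, the theorem holds with $c=\kappa/18$.
\end{proof}

\end{document}
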